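\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbf P}
\newcommand{\db}{\bar\partial}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}
\title[Complete expansion of analytic torsion]
{On the complete asymptotic expansion of analytic torsion under degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a one-parameter degeneration of projective manifolds with a compact group action, and an arbitrary equivariant holomorphic Hermitian vector bundle on the total space. We prove that, after subtraction of a logarithmic term and a $\log\log$ term, the logarithm of the equivariant analytic torsion has a complete asymptotic expansion in powers of $1/\log|s|^{-2}$, with remainders of Gevrey type. No assumption is made on the curvature or on the singular fiber. We show by an example that the closed formula known for Nakano semi-positive bundles fails in this generality. Over a base of any dimension, we determine the analytic torsion up to a bounded factor. The proofs rest on an approximation of the $L^2$-metric on Dolbeault cohomology by finite-dimensional Koszul complexes, which is uniform over all submanifolds of the total space.
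\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We work in the setting of Yoshikawa \cite{Y}. Thus $\pi\colon\X\to\bar S$ is a surjective morphism from a projective manifold to a compact Riemann surface, with connected fibers $X_s$ of dimension $n\geq1$. We fix a coordinate disc $(S,s)$ over which only $X_0$ can be singular, and put $X=\pi^{-1}(S)$. A compact Lie group $G$ acts holomorphically on $\X$, maps each fiber to itself, and acts on some ample line bundle. We are given a $G$-invariant K\"ahler form $\omega$ on $\X$ and a $G$-equivariant holomorphic Hermitian vector bundle $\xi$. For $g\in G$, we study the equivariant analytic torsion $\tau_G(X_s,K_{X_s}(\xi_s))(g)$ of \cite{Bi} as $s\to0$. Put $\ell=\log|s|^{-2}$.

Suppose that $\xi|_X$ is Nakano semi-positive. Yoshikawa \cite[Th.\,0.1]{Y} proved that, up to $O(|s|^\epsilon)$, the logarithm of the torsion is then the sum of a multiple of $\log|s|^2$, a constant, and a linear combination of logarithms of polynomials in $\ell$. In particular it has a complete expansion in powers of $1/\ell$. The hypothesis allows him to write the $L^2$-metrics on the higher direct images as fiber integrals. For other metrics on such a bundle he obtains the two divergent terms with an error $O(1)$, and he asks whether the finer structure of the $L^2$-metrics persists \cite[Th.\,5.6, Question 4.17]{Y}. For sheaves of differential forms, see \cite{EF}. For the related problem of small eigenvalues, see \cite{DY,Cao}.

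The purpose of this article is to obtain the expansion to all orders for every $\xi$. We say that a function $\varphi$ on a punctured disc has the \emph{Gevrey expansion} $\sum c_\nu\ell^{-\nu}$ if there is a constant $A$ with
$$
\Bigl|\varphi(s)-\sum_{\nu<p}c_\nu\ell^{-\nu}\Bigr|\leq A^{p+1}(p!)^{A}\,\ell^{-p}
\qquad(p\geq0,\ \ell\geq A).
$$
Our main result is the following.

\begin{theorem}\label{A}
Let $\xi$ be arbitrary and let $g\in G$. There are constants $\kappa_g$ and $\varrho_g$ such that
$$
\log\tau_G(X_s,K_{X_s}(\xi_s))(g)-\kappa_g\log|s|^2+\varrho_g\log\log|s|^{-2}
$$
has a Gevrey expansion $\sum_{\nu\geq0}c_{\nu,g}\,\ell^{-\nu}$. The constants $\kappa_g,\varrho_g$ are given by \eqref{kappa} and do not depend on the metrics. Moreover, $\kappa_1\in\mathbf Q$ and $\varrho_1\in\mathbf Z$.
\end{theorem}

By Serre duality, the case $G=\{1\}$ also covers the untwisted torsion $\tau(X_s,\xi_s)$. Theorem~\ref{A} is deduced from a result on $L^2$-metrics. Fix a semi-stable reduction $f\colon Y\to T$, $F\colon Y\to X$ over $s=\mu(t)=t^{\deg\mu}$ \cite{KKMS}, and put $L=\log|t|^{-2}$. Let $\widetilde{\mathcal H}^q$ be the quotient of $R^qf_*(K_{Y/T}\otimes F^*\xi)$ by its torsion. We give $Y_t\cong X_{\mu(t)}$ the metric induced from $\omega$.

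\begin{theorem}\label{B}
Let $\widetilde H(t)$ be the matrix of the $L^2$-metric in a frame of $\widetilde{\mathcal H}^q$ near $t=0$. Then $\widetilde H(t)\geq cI$ for some $c>0$, and the entries of $L^{-n}\widetilde H(t)$ have Gevrey expansions in powers of $1/L$.
\end{theorem}

In the semi-positive case, $\widetilde H$ is a polynomial in $L$ up to $O(|t|^\epsilon)$ \cite[Th.\,0.4]{Y}, so that $\exp(\sum c_{\nu,1}\ell^{-\nu})$ is a rational function of $\ell$. Our third theorem shows that this closed form does not survive, and answers \cite[Question 4.17]{Y} in the negative.

\begin{theorem}\label{C}
There are a semi-stable degeneration of surfaces and a Hermitian metric on the trivial line bundle for which $\exp(\sum_\nu c_{\nu,1}\ell^{-\nu})$ is not the expansion of a rational function of $\ell$.
\end{theorem}

Finally, we consider bases of higher dimension. On a polydisc with coordinates $u_i$ and divisor $\Delta=\{u_1\cdots u_r=0\}$, put $L_i=\log|u_i|^{-2}$. A \emph{logarithmic polynomial} is a finite sum $\sum_jM_j(L_1,\dots,L_r)|a_j(u)|^2$, where the $M_j$ are monomials and the $a_j$ are holomorphic functions without common zero.

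\begin{theorem}\label{D}
Let $\pi\colon\X\to B$ be a surjective morphism with connected fibers between projective manifolds, with $\dim B$ arbitrary. Fix a K\"ahler metric and a holomorphic Hermitian vector bundle $\xi$ on $\X$. Then there are an alteration $\varpi\colon B'\to B$ and a simple normal crossing divisor $\Delta\subset B'$ such that, near each point of $B'$ and outside $\Delta$,
$$
\tau(X_{\varpi(u)},K_{X_{\varpi(u)}}(\xi))\asymp\prod_{i=1}^r|u_i|^{2\kappa_i}\cdot\frac{P_1(u)}{P_2(u)}
$$
with $\kappa_i\in\mathbf Q$ and logarithmic polynomials $P_1,P_2$.
\end{theorem}

We do not claim that the series in Theorem~\ref{A} converges, and we obtain no expansion to higher order when $\dim B>1$.

Let us describe the proof of Theorem~\ref{B}. We resolve $\xi$ by a Koszul complex of line bundles whose curvature is about $k\omega$. The constants in H\"ormander's estimate turn out to be exactly those needed: the resulting finite-dimensional complex computes the $L^2$-metric up to a factor $1+O(k^{-1/2})$, on all fibers at once. Its metrics are fiber integrals, hence polynomials in $L$ up to small errors. The main difficulty is to control the dependence on $k$. We show that the filtration by the order of growth in $L$ splits with a loss of only a power of $\log k$. The $k$-th approximation is then holomorphic in $1/L$ on a disc of radius $(\log k)^{-A}$, and the expansion follows by letting $k\to\infty$.

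Several ingredients have well-known models. H\"ormander's estimate has often been used to compare Dolbeault and \v Cech norms; see for instance \cite{HKM}. Our division lemma is a simple variant of Skoda's theorem \cite{Sk}. The splitting is an analogue of the norm estimates of Hodge theory \cite{CKS}. We derive it from the positivity of direct images \cite{Be,MT}, used with a maximum principle in the spirit of \cite{BL}. The singularity of the Quillen metric along a curve is taken from \cite{Y}.

Section~\ref{s1} treats Koszul complexes and Section~\ref{s2} fiber integrals. The splitting is proved for bundles of fixed degree in Section~\ref{s3}, and for the Koszul complexes in Section~\ref{s4}. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{s5}, Theorem~\ref{C} in Section~\ref{s6}, and Theorem~\ref{D} in Section~\ref{s7}.

\medskip\noindent
{\bf Notation.}
We write $\Theta(V)$ for $i$ times the Chern curvature of $V$. The inequality $\Theta(V)\geq\Omega$ means that $\Theta(V)-\Omega\otimes{\rm Id}$ is Nakano semi-positive. We fix an embedding $\X\subset\PP^N$ and put $\omega_0=\Theta(\cO(1))$ for the Fubini--Study metric. Rescaling $\omega$ multiplies each $L^2$-metric by a constant, so in the study of these metrics we assume $\omega>\omega_0$. The letters $C,c,\epsilon$ denote positive constants which may change from line to line. We write $\varphi\asymp\psi$ for $C^{-1}\psi\leq\varphi\leq C\psi$. An alteration is a generically finite surjective morphism from a projective manifold.

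\section{Koszul complexes and $L^2$-metrics}\label{s1}

In this section $\X\subset\PP^N$ may have any dimension, and $M\subset\X$ is any compact complex submanifold of dimension $n$. No constant depends on $M$.

\subsection{The comparison theorem}
For a holomorphic Hermitian bundle $V$, let $\Gamma_M(V)=H^0(M,K_M\otimes V)$ with its $L^2$-norm, which involves no metric on $M$. We use the H\"ormander--Nakano estimate \cite[Chap.\,VIII, \S6]{De}. If $\Omega$ is a K\"ahler form, $\Theta(V)\geq\lambda\Omega$, and $u$ is a $\db$-closed $V$-valued $(n,q)$-form on $M$ with $q\geq1$, then the minimal solution $\mathsf Gu$ of $\db v=u$ satisfies
\begin{equation}\label{hor}
\|\mathsf Gu\|_\Omega^2\leq(q\lambda)^{-1}\|u\|_\Omega^2.
\end{equation}
Here $|d\bar z_j|_\Omega=1$ at a point where $\Omega=i\sum dz_j\wedge d\bar z_j$.

\begin{definition}
A \emph{Koszul datum} of type $(\lambda_-,\lambda_+)$ for $\omega$, where $\lambda_\pm>0$, is an orthogonal sum $\F$ of Hermitian line bundles on $\X$, together with a holomorphic section $\phi$, such that
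$$
|\phi|=1,\qquad i\langle\nabla\phi,\nabla\phi\rangle\leq\lambda_+\omega,\qquad
\Theta(\xi\otimes\ext^j\F)\geq j\lambda_-\omega\quad(j\geq1).
$$
A morphism $\iota\colon\F\to\F'$ of Koszul data is a holomorphic bundle map with $\iota\phi=\phi'$ and $|\iota|\leq1$.
\end{definition}

Put $d=\phi\wedge$ and $\mathsf C^q(\F)=\Gamma_M(\xi\otimes\ext^{q+1}\F)$. Let $\mathsf Z^q(\F)$ and $\mathsf B^q(\F)$ be the cocycles and the coboundaries. The complex $\ext^{\bullet+1}\F$ resolves $\cO$, so \eqref{hor} gives $\mathsf Z^q/\mathsf B^q\cong H^q(M,K_M\otimes\xi)$.

To make this explicit, consider the double complex of $(n,i)$-forms with values in $\xi\otimes\ext^j\F$. We choose signs so that $\db$ and $d$ anticommute, and put $D=\db+d$. A cocycle $c$ corresponds to a $\db$-closed $\xi$-valued form $u$ if $c-du$ is $D$-exact in the part $j\geq1$. This correspondence is compatible with morphisms. Let $\|\cdot\|_\F$ be the quotient norm on $\mathsf Z^q/\mathsf B^q$.

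\begin{theorem}\label{quant}
For every $\alpha\in H^q(M,K_M\otimes\xi)$,
$$
\|\alpha\|_{L^2}\leq q!\,\lambda_+^{q/2}\|\alpha\|_\F\leq(\lambda_+/\lambda_-)^{q/2}\|\alpha\|_{L^2}.
$$
\end{theorem}

\begin{proof}
The pointwise adjoint $d^*$ of $d$ satisfies $dd^*+d^*d=1$. Hence the operator $\beta=\db d^*+d^*\db$, of order zero, commutes with $d$ and $\db$. For $c\in\mathsf Z^q$ put $a_j=(-\beta)^jd^*c$. Then $da_0=c$, $\db a_j+da_{j+1}=0$ and $a_{q+1}=0$. So $\Psi c:=a_q$ is a $\db$-closed $\xi$-valued form, and
\begin{equation}\label{down}
c-d\Psi c=D(a_0+\dots+a_{q-1}).
\end{equation}
At a point of $M$, choose $\omega$-orthonormal coordinates in which the vectors $\nabla_j\phi$ are orthogonal. Up to sign, $\beta=\sum_j\beta_j$, where $\beta_j$ is the product by $d\bar z_j$ composed with the contraction by $\nabla_j\phi$. The $\beta_j$ commute and have square zero, so $\beta^q=q!\sum_{|I|=q}\beta_I$. The vectors $\bigwedge_{j\in I}\nabla_j\phi$ are orthogonal and of length at most $\lambda_+^{q/2}$. Thus $|\Psi c|\leq q!\,\lambda_+^{q/2}|c|$, which proves the first inequality.

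Conversely, let $u$ be a $\db$-closed $(n,q)$-form. Put $u_0=du$, $v_j=\mathsf Gu_{j-1}$ and $u_j=-dv_j$ for $1\leq j\leq q$. Each $u_j$ is closed for $\db$ and $d$. So $\Phi u:=u_q\in\mathsf Z^q$, and
\begin{equation}\label{up}
du-\Phi u=D(v_1+\dots+v_q).
\end{equation}
The form $u_{j-1}$ has type $(n,q-j+1)$ and values in $\xi\otimes\ext^j\F$. By \eqref{hor},
$$
\|u_j\|^2\leq\|v_j\|^2\leq\frac{\|u_{j-1}\|^2}{j(q-j+1)\lambda_-}.
$$
Hence $\|\Phi u\|\leq(q!)^{-1}\lambda_-^{-q/2}\|u\|$. Taking $u$ harmonic gives the second inequality.
\end{proof}

\begin{lemma}\label{coarsen}
Let $\iota\colon\F\to\F'$ be a morphism. Suppose that the ratios of the numbers $\lambda_\pm,\lambda'_\pm$ are bounded by $C_0$. Then every $c'\in\mathsf B^q(\F')$ can be written as $c'=\iota c+dv$, where $c\in\mathsf B^q(\F)$, $v\in\mathsf C^{q-1}(\F')$, and
$$
\|c\|\leq(\lambda'_+/\lambda_-)^{q/2}\|c'\|,\qquad\|v\|\leq C(n,C_0)\|c'\|.
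$$
\end{lemma}

\begin{proof}
Take $c=\Phi\Psi'c'$. It is a coboundary, and it has the stated norm by the preceding proof. Measure forms with $\lambda_+\omega$. Then $d,\iota,\beta,\mathsf G$ are bounded in terms of $n$ and $C_0$. By \eqref{down} and \eqref{up}, $c'-\iota c=Db$ with $\|b\|\leq C\|c'\|$. If the component $b_j$ of highest form degree $(n,j)$ has $j>0$, then $\db b_j=0$, and we replace $b$ by $b-D\mathsf Gb_j$. After fewer than $q$ steps $b$ has form degree $(n,0)$. It is then holomorphic, and we take $v=b$.
\end{proof}

\subsection{Two families of Koszul data}
Let $\F_k=(\cO(1)^{\oplus(N+1)})^{\otimes k}$, with the section $\phi_k=z^{\otimes k}$ given by the homogeneous coordinates. For large $k$ it has type $(k-C,k)$ for $\omega_0$. Define a morphism
\begin{equation}\label{ver}
\F_k\to\F_{2k}=\F_k\otimes\F_k,\qquad v\mapsto\tfrac12(v\otimes\phi_k+\phi_k\otimes v).
\end{equation}
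It sends $\phi_k^\perp$ into $\phi_{2k}^\perp$ and multiplies lengths there by $2^{-1/2}$. Hence it multiplies lengths by $2^{-q/2}$ on $\ker d=\phi_k\wedge\ext^q\phi_k^\perp\subset\ext^{q+1}\F_k$.

\begin{proposition}\label{sharp}
For large $k$ there is a Koszul datum $\G_k$ of type $(k-C\sqrt k,\,k+C\sqrt k)$ for $\omega$, with an isometric morphism $\F_k\to\G_k$. Its summands are bundles $\cO(l)$, $l\asymp k$, endowed with metrics of curvature $\asymp k\omega_0$.
\end{proposition}

\begin{proof}
Put $\omega'=\omega-\omega_0$, and choose an integer $b$ with $b\omega_0>\omega'$. Near $x\in\X$ write $b\omega_0-\omega'=i\partial\db\rho$, where $\rho$ has a strict minimum $0$ at $x$. Let $\chi$ be a smooth convex increasing function which is constant near $0$ and equals the identity beyond a small positive number. Extend $\chi(\rho)-\rho$ by zero. This weight defines a metric on $\cO(b)$ whose curvature is $\geq\omega'$, with equality near $x$. By compactness we obtain metrics $h_1,\dots,h_p$ with curvatures $\omega_j\geq\omega'$, and an open covering $\{U_j\}$ with $\omega_j=\omega'$ on $U_j$.

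Take a subordinate partition of unity $\chi_j^0$, and put $\chi_j=(\chi_j^0+k^{-1/2})/(1+pk^{-1/2})$. Since $|d\chi_j^0|^2\leq C\chi_j^0$, we have $\partial\db\log\chi_j=O(\sqrt k)$. Let $\eta_j$ be an orthonormal basis of $H^0(\X,\cO(bk))$ for $h_j^k$, and let $B_j=|\eta_j|^2_{h_j^k}$. By \cite{Ti,Ze}, $\partial\db\log B_j=O(1)$. The bundle $\mathcal L_j=(\cO(bk),\chi_jh_j^k/B_j)$ therefore has curvature $k\omega_j+O(\sqrt k)$.

The tuple $\phi'=(\eta_j)_j$ is a section of length one of a sum $\F'$ of copies of the $\mathcal L_j$. From $\partial\db|\phi'|^2=0$ we get
$$
i\langle\nabla\phi',\nabla\phi'\rangle=\sum_j\chi_j\Theta(\mathcal L_j)\leq(k+C\sqrt k)\omega',
$$
because $\chi_j\leq k^{-1/2}$ outside $U_j$. Take $\G_k=\F_k\otimes\F'$, with the section $\phi_k\otimes\phi'$ and the morphism $v\mapsto v\otimes\phi'$.
\end{proof}

\section{Asymptotic behavior of fiber integrals}\label{s2}

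\subsection{One parameter}
We take $f\colon Y\to T$ to be the restriction of a morphism $\bar Y\to\bar T$ of projective manifolds to which $F$ extends. We shrink $T$ finitely many times without comment. For a Hermitian bundle $V$ on $\X$, write $K(V)=K_{Y/T}\otimes F^*V$ and $\Gamma_t(V)=\Gamma_{X_{\mu(t)}}(V)$. Pointwise norms on $K(V)$ refer to a fixed smooth metric on $K_{Y/T}$.

A holomorphic section of $K(V)$ has \emph{weight $\leq m$} if it vanishes at all points lying on at least $m+2$ branches of $Y_0$. Every section has weight $\leq n$. Weight $\leq-1$ means divisibility by $t$.

The following is a quantitative form of the expansions in \cite{Ba,Ta}.

\begin{lemma}\label{fib}
If $\theta,\theta'$ have weights $\leq m$ and $\leq m'$, then
$$
(\theta,\theta')_{\Gamma_t(V)}=P(\theta,\theta';L)+O\bigl(|t|^\epsilon\|\langle\theta,\theta'\rangle\|_{C^1}\bigr).
$$
Here $P$ is sesquilinear in $\theta,\theta'$ and is a polynomial in $L$ of degree $\leq\min(m,m')$. The constants depend only on $Y$. The coefficient of $L^m$ in $P(\theta,\theta;L)$ is positive unless $\theta$ has weight $\leq m-1$.
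\end{lemma}

\begin{proof}
By a partition of unity we may work in a polydisc where $t=z_0\cdots z_r$. We must integrate a compactly supported function $\psi$ against $|\bigwedge_{1\leq j\leq r}dz_j/z_j\wedge\bigwedge_{j>r}dz_j|^2$. Let $R_j$ be the substitution $z_j=0$, and write
$$
\psi=\sum_{I\subset\{0,\dots,r\}}\psi_I,\qquad\psi_I=\prod_{j\in I}(1-R_j)\prod_{j\notin I}R_j\,\psi.
$$
Put $x_j=\log|z_j|^{-2}$, so that $x_0+\dots+x_r=L$ on $Y_t$. For $j\in I$ we have $|\psi_I|\leq C\|\psi\|_{C^1}e^{-x_j/2}$. So the term $I=\{0,\dots,r\}$ belongs to the error.

Suppose that the complement of $I$ has $p+1\geq1$ elements. Integration in the corresponding variables produces a positive multiple of $(L-\sum_{j\in I}x_j)_+^p$. Omitting the positive part changes the integral by $O(|t|^\epsilon\|\psi\|_{C^1})$, and yields a polynomial of degree $\leq p$.

Finally, $\psi_I$ is formed from values of $\psi$ at points on at least $p+1$ branches. If one of the sections has weight $\leq m$, only $p\leq m$ occurs. The coefficient of $L^m$ is then the integral of $\psi$ against a positive density on the $(m+1)$-fold locus.
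\end{proof}

\begin{corollary}\label{frame}
A saturated subsheaf $\B\subset f_*K(V)$ has a frame $e_i$ near $0$, of weights $m_i\in[0,n]$, such that the Gram matrix of the sections $L^{-m_i/2}e_i$ has a positive definite limit as $t\to0$.
\end{corollary}

\begin{proof}
The fiber $\B/t\B$ injects into $H^0(Y_0,K(V)|_{Y_0})$. Choose a frame adapted to the weight filtration of this fiber, and apply Lemma~\ref{fib}.
\end{proof}

\subsection{Several parameters}
We use the semi-stable reduction theorem of \cite{ALT}. Let $Z\to B$ be a surjective morphism of projective manifolds with connected fibers. After an alteration of $B$ and a projective modification of the main component of the fiber product, the total space is smooth, and the morphism is given in local coordinates by $u_i=\prod_{j\in J_i}z_j$, with disjoint non-empty sets $J_i$.

Logarithmic bounds for $L^2$-metrics in such families are proved in \cite{FT}. We need the following two-sided version.

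\begin{proposition}\label{multi}
Let $Z\to B$ be as above, and let $V$ be a holomorphic Hermitian bundle on $Z$. Let $\theta_1,\dots,\theta_h$ be rational sections of $K_{Z/B}\otimes V$ which are holomorphic and linearly independent on the general fiber. Let $\mathcal D$ be their $L^2$ Gram determinant. Then there are an alteration $\varpi\colon B'\to B$ and a simple normal crossing divisor $\Delta$ such that, locally on $B'$ and outside $\Delta$,
$$
\mathcal D\circ\varpi\asymp|u^\nu|^2P(u),
$$
where $\nu\in\mathbf Z^r$ and $P$ is a logarithmic polynomial. This remains true after a further alteration and an enlargement of $\Delta$.
\end{proposition}

\begin{proof}
Modifications of the general fiber do not change $\mathcal D$, so we may assume that $Z\to B$ is semi-stable. Tensor the $\theta_i$ with a generating system $\eta$ of sections of a sufficiently ample line bundle, metrized so that $|\eta|=1$. We may then assume that the direct image $\mathcal W$ of $K_{Z/B}\otimes V$ is locally free and commutes with base change.

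Fix the point $u=0$ of $B$. Cover its fiber by finitely many polydiscs $\{|z_j|<\rho\}$, $\rho<1$, whose coordinates extend to the closed unit polydisc. Trivialize $V$, and trivialize $K_{Z/B}$ by the standard logarithmic form. In each chart an element $\theta$ of $\mathcal W_u$ has an expansion
$$
\theta=\sum_{\mathbf a}\lambda_{\mathbf a}(u)(\theta)\,z^{\mathbf a},
$$
over the exponents with $\min_{j\in J_i}a_j=0$ for all $i$. The $\lambda_{\mathbf a}$ are holomorphic sections of $\mathcal W^*$, uniformly bounded near $0$ by Cauchy's estimates.

On each smooth fiber the $z^{\mathbf a}$ are orthogonal for the model metric, since they are distinct characters of a compact torus. Put $M_{\mathbf a}=\prod_iL_i^{k_i-1}$, where $k_i=\#\{j\in J_i:a_j=0\}$. For small $u$, direct integration gives
$$
c_{\mathbf a}M_{\mathbf a}\leq\|z^{\mathbf a}\|^2\leq C\rho^{2|\mathbf a|}M_{\mathbf a}.
$$
For each of the finitely many monomials $M$, the germs $\lambda_{\mathbf a}$ with $M_{\mathbf a}=M$ generate a module, and finitely many of them suffice. By Cartan's theorem \cite[Th.\,6.3.5]{Ho}, the others are combinations of these, with uniformly bounded coefficients on a fixed neighborhood. Hence
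$$
\|\theta\|_u^2\asymp\sum_jM_j\,|\lambda_j(u)(\theta)|^2,
$$
where the sum is finite. The $\lambda_j$ span $\mathcal W^*$, because a section on the fiber over $0$ is determined by its expansions.

By the Cauchy--Binet formula, $\mathcal D\asymp\sum_IM_I|\lambda_I(\theta_1\wedge\dots\wedge\theta_h)|^2$, where $M_I=\prod_{j\in I}M_j$ and $\lambda_I=\bigwedge_{j\in I}\lambda_j$. Blow up $B$ until $\theta_1\wedge\dots\wedge\theta_h$ is locally a Laurent monomial times a nowhere vanishing section of $\ext^h\mathcal W$. Under any map which is monomial up to units, $L_i$ becomes comparable to $1$ plus a sum of the new logarithms. Both assertions follow.
\end{proof}

\section{Uniform splitting of the weight filtration}\label{s3}

\subsection{Tame families}
Consider triples $(V,\B,k)$, where $V$ is a holomorphic Hermitian bundle on $\X$, $\B=(\B_t)$ is a collection of subspaces $\B_t\subset\Gamma_t(V)$ for small $t\neq0$, and $k\geq3$. We call $k$ the \emph{size}.

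\begin{definition}\label{tame}
A family of triples is \emph{tame} if there is a constant $A\geq2$ with the following property. For each member there are a finite-dimensional graded Hilbert space $\cS=\bigoplus_{m=0}^n\cS_m$ and a linear map $b\colon\cS\to H^0(Y,K(V))$ such that, with $\Lambda=(\log k)^A$:

(T1) The sections in $b(\cS_m)$ have weight $\leq m$, and $\sup_Y|b(v)|\leq k^A|v|$.

(T2) For $L\geq\Lambda$, the map $E_t\colon v\mapsto\sum_mL^{-m/2}b(v_m)|_{Y_t}$ has image $\B_t$, has norm at most $\Lambda$, and has a right inverse of norm at most $\Lambda$.
\end{definition}

The following properties are immediate, the last one from Corollary~\ref{frame}.

\begin{itemize}
\item[(a)] Tameness is preserved by increasing the sizes, and by forming orthogonal direct sums of any finite number of members of the same size.
\item[(b)] Let $\Xi\colon V\to V'$ be holomorphic bundle maps. Suppose that $\sup|\Xi|\leq(\log k)^C$, that $\Xi(\B_t)=\B'_t$, and that $\Xi\colon\B_t\to\B_t'$ has a right inverse of norm at most $(\log k)^C$. If the $(V,\B,k)$ form a tame family, so do the $(V',\B',k)$.
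\item[(c)] A single saturated subsheaf of $f_*K(V)$ is tame.
\end{itemize}

\subsection{Bundles of fixed degree}
Fix a Nakano semi-positive bundle $\xi'$ on $\X$ and an integer $a\geq1$. For $\gamma\in{\rm GL}_{N+1}(\mathbf C)$, let $V_\gamma$ be $\xi'\otimes\cO(a)$ with the metric $h_{\xi'}|\gamma z|^{-2a}$.

\begin{proposition}\label{split}
The triples $(V_\gamma,\Gamma_t(V_\gamma),k)$ with $\|\gamma\|,\|\gamma^{-1}\|\leq k$ form a tame family.
\end{proposition}

\begin{proof}
Take an algebraic frame $e_1,\dots,e_h$ of $f_*K(\xi'\otimes\cO(a))$ as in Corollary~\ref{frame}, with weights $m_1\leq\dots\leq m_h$. Put $J=\sum m_i$. Let $H(\gamma,t)$ be the Gram matrix for $V_\gamma$, and let $P_\gamma(L)$ be its polynomial part. We have $H\geq k^{-C}$, and $H-P_\gamma=O(k^C|t|^\epsilon)$ by Lemma~\ref{fib}. So, if $A_0$ is large,
\begin{equation}\label{HP}
\tfrac12P_\gamma(L)\leq H(\gamma,t)\leq2P_\gamma(L)\qquad(L\geq L_0:=A_0\log k).
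\end{equation}
Put $\mathfrak a(\gamma)=\lim_{t\to0}L^{-J}\det H(\gamma,t)>0$.

The metrics on the $V_\gamma$ define a Nakano semi-positive metric on the pull-back to ${\rm GL}_{N+1}\times Y$. For a smooth proper K\"ahler morphism, the direct image of the relative canonical bundle twisted by a Nakano semi-positive bundle is again Nakano semi-positive \cite{Be,MT}. Hence, for $t\neq0$, the function $-\log\det H$ is plurisubharmonic in $(\gamma,t)$. So is the logarithm of the dual norm of any constant covector.

\emph{(Step 1)} We prove that, for a suitable $A_0$,
\begin{equation}\label{det}
\mathfrak a(\gamma)\geq(\log k)^{-C}\det P_\gamma(2L_0).
\end{equation}
Let $\PP$ be the projective compactification of the space of matrices. Resolve the rational map $(\gamma,y)\mapsto[\gamma F(y)]$ on $\PP\times\bar Y$. On the resolution, the $V_\gamma$ extend to a bundle with a smooth metric. Apply Proposition~\ref{multi} over $B=\PP\times\bar T$, with $\Delta$ containing the inverse images of $\{t=0\}$ and of $\PP\setminus{\rm GL}_{N+1}$. Let $\Delta_1$ be a component of $\Delta$ mapping onto $\PP\times\{0\}$.

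Cover $\Delta_1$ by the halves of finitely many coordinate polydiscs, in which $\Delta_1=\{u_1=0\}$, $\Delta=\{u_1\cdots u_r=0\}$, and
$$
\det H=|u^\nu|^2\widetilde{\mathcal D},\qquad C^{-1}\leq\widetilde{\mathcal D}\leq C(L_1+\dots+L_r)^C.
$$
There $t$ is a unit times $u_1^{n_1}\cdots u_r^{n_r}$, with $n_1\geq1$. On the set $|u_2|=\dots=|u_r|=3/4$, the matrix $\gamma$ stays in a compact subset of ${\rm GL}_{N+1}$, so $\det H\asymp L_1^J$. This forces $\nu_1=0$, and gives $\widetilde{\mathcal D}\asymp L_1^J$ on that set. The function $-\log\widetilde{\mathcal D}$ is plurisubharmonic and bounded above, so it extends across $\Delta$. By the maximum principle in $u_2,\dots,u_r$,
\begin{equation}\label{minp}
\widetilde{\mathcal D}\geq C^{-1}L_1^J\qquad\text{whenever all }|u_i|<3/4.
\end{equation}

Let $\Sigma\subset\Delta_1$ consist of the points which lie on another component of $\Delta$ or are critical for $\Delta_1\to\PP$. A fixed non-zero polynomial vanishes on the image of $\Sigma$. Its maximum modulus on the ball $\|\gamma'-\gamma\|\leq1/(2k)$ is at least $k^{-C}$. On this ball $H(\gamma',t)\asymp H(\gamma,t)$. So we may move $\gamma$ and assume that its distance from the image of $\Sigma$ is at least $k^{-C}$.

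Choose $x\in\Delta_1$ over $\gamma$, and a half polydisc containing it. By the \L ojasiewicz inequality, the numbers $|u_2(x)|,\dots,|u_r(x)|$ and the modulus of the Jacobian of $\Delta_1\to\PP$ at $x$ are at least $k^{-C}$. By the implicit function theorem, the fiber of $B'\to\PP$ through $x$ contains a disc, parametrized by $|u_1|\leq k^{-C}$, on which \eqref{minp} holds and $|u_i/u_i(x)-1|\leq1/2$ for $2\leq i\leq r$.

On this disc $|u^\nu|\asymp|u^\nu(x)|$, and $|t|$ takes all values in $(0,k^{-C'}]$, where $C'$ does not depend on $A_0$. Letting $u_1\to0$ in \eqref{minp} gives $\mathfrak a(\gamma)\geq C^{-1}|u^\nu(x)|^2$. If $A_0\geq C'$, the disc contains a point with $L=2L_0$. At that point all $L_i\leq C\log k$, so $\det H\leq(\log k)^C|u^\nu(x)|^2$. Together with \eqref{HP}, this proves \eqref{det}.

\emph{(Step 2)} For fixed $\gamma$, the logarithm of the dual norm of a constant covector is subharmonic and bounded above on the punctured disc. The maximum principle and \eqref{HP} give $P_\gamma(L)\leq4P_\gamma(2L_0)$ for $L_0\leq L\leq2L_0$.

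Let $e'_i=\sum_{j\leq i}c_{ij}e_j$ be the Gram--Schmidt basis for $P_\gamma(2L_0)$. Then $e'_i$ has weight $\leq m_i$, and $|c_{ij}|\leq k^C$. The polynomial Gram matrix $P'(L)$ of this basis is bounded by $4$ on $[L_0,2L_0]$, so its coefficients are bounded. By Lemma~\ref{fib},
$$
Q(y)=\bigl(y^{m_i+m_j}P'_{ij}(y^{-2})\bigr)
$$
is a polynomial in $y$ with bounded coefficients. We have $Q(0)\geq0$, and
$$
\det Q(0)=\mathfrak a(\gamma)/\det P_\gamma(2L_0)\geq(\log k)^{-C}.
$$
Since $h$ is fixed, $Q(0)\geq(\log k)^{-C}$. Thus $(\log k)^{-C}\leq Q(L^{-1/2})\leq C$ for $L\geq(\log k)^A$, if $A$ is large. By \eqref{HP}, Definition~\ref{tame} holds for $\cS=\mathbf C^h$, graded by the $m_i$, with $b$ sending the standard basis to the $e'_i$.
\end{proof}

\section{Tameness of the Koszul complexes}\label{s4}

\subsection{Line bundles of high degree}

\begin{lemma}\label{div}
Let $U=\bigoplus U_x$ be a finite orthogonal sum with $\Theta(U_x)\geq\Omega_x$, where the $\Omega_x$ are K\"ahler forms on $\X$. Let $\Xi\colon U\to V$ be a holomorphic bundle map, and let $R=(R_x)\colon V\to U$ be a smooth one. Suppose that
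$$
\sup|\Xi R-1|+\sup|\Xi|\cdot\sup\Bigl(\sum_x|\db R_x|^2_{\Omega_x}\Bigr)^{1/2}\leq\frac12.
$$
Then $\Xi\colon\Gamma_t(U)\to\Gamma_t(V)$ has a right inverse of norm at most $2\sup|R|$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto holomorphic sections. For $\theta\in\Gamma_t(V)$, \eqref{hor} gives $\|(1-\Pi)R\theta\|^2\leq\sum_x\|\db R_x\wedge\theta\|^2_{\Omega_x}$. Restriction to the fiber does not increase the pointwise norm of $\db R_x$. So $\|\Xi\Pi R\theta-\theta\|\leq\frac12\|\theta\|$, and $\Xi\Pi R$ is invertible.
\end{proof}

\begin{proposition}\label{FS}
For large $l$, the spaces $\Gamma_t(\xi\otimes\cO(l))$, with the Fubini--Study metric on $\cO(l)$, form a tame family of size $l$.
\end{proposition}

\begin{proof}
Shifting $l$ by a constant, we may replace $\xi$ by a Nakano semi-positive twist $\xi'$. For an integer $a$ to be chosen and $x\in{\rm U}(N+1)$, put
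$$
\gamma_x={\rm diag}(1,\sqrt\lambda,\dots,\sqrt\lambda)\,x,\qquad\lambda=l/a.
$$
Then $\Theta(V_{\gamma_x})\geq\Omega_x:=a\gamma_x^*\omega_0$. Let $\sigma_x\colon V_{\gamma_x}\to\xi'\otimes\cO(l)$ be the multiplication by $(xz)_0^{l-a}$. For $x=1$, put $\rho=\sum_{j\geq1}|z_j/z_0|^2$ and $w=l\rho$. Then
$$
|\sigma_1|^2=\frac{(1+\lambda\rho)^a}{(1+\rho)^l},\qquad
|\partial\rho|^2_{\Omega_1}=\frac{\rho(1+\lambda\rho)^2}{l},
$$
and therefore
$$
\frac{|\db\sigma_1^*|^2_{\Omega_1}}{|\sigma_1|^2}=\bigl|\partial\log|\sigma_1|^2\bigr|^2_{\Omega_1}
=\frac{l(\lambda-1)^2\rho^3}{(1+\rho)^2}\leq\frac{w^3}{a^2}.
$$
The Haar integrals $\int|\db\sigma_x^*|^2_{\Omega_x}dx$ and $\int|\sigma_x|^2dx$ are constant functions on $\PP^N$. By dominated convergence, the upper limit of their ratio as $l\to\infty$ is at most
$$
a^{-2}\,\frac{\int_0^\infty w^{N+2}(1+w/a)^ae^{-w}dw}{\int_0^\infty w^{N-1}(1+w/a)^ae^{-w}dw}.
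$$
After the substitution $w=\sqrt a\,v$, the factor $(1+w/a)^ae^{-w}$ decreases to $e^{-v^2/2}$ as $a\to\infty$. So this bound is $O(a^{-1/2})$. Fix $a$ for which it is less than $1/64$.

For each large $l$, approximate the two integrals uniformly by finite Riemann sums. We obtain constants $c_x>0$ such that $\Xi=(c_x\sigma_x)$ and $R=\Xi^*$ satisfy
$$
|\Xi R-1|\leq1/8,\qquad\sum_x|\db R_x|^2_{\Omega_x}\leq1/32.
$$
Lemma~\ref{div} applies. The result follows from Proposition~\ref{split} and properties (a), (b).
\end{proof}

To pass to other metrics, we recall two standard facts (cf.\ \cite{Ti}). First, a line bundle $\mathcal N$ with curvature $O(j)$ has, on each ball of radius $O(j^{-1/2})$, a holomorphic frame whose weight is bounded in $C^1$ after rescaling the ball. Second, suppose that $\Theta(\mathcal N)\asymp j\omega_0$ with $j$ large. Then a constant multiple $\eta$ of an orthonormal basis of $H^0(\X,\mathcal N)$ satisfies
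\begin{equation}\label{berg}
|\eta|\asymp1,\qquad|\nabla\eta|^2\leq Cj.
\end{equation}
The constants depend only on the pinching of $\Theta(\mathcal N)/j$. The upper bounds are Cauchy's estimates in the above frames, and the lower bound is given by peak sections.

\begin{proposition}\label{line}
Fix $C_0\geq1$. Let $\mathcal L$ be $\cO(l)$ with any metric such that $C_0^{-1}l\omega_0\leq\Theta(\mathcal L)\leq C_0l\omega_0$. For large $l$, the spaces $\Gamma_t(\xi\otimes\mathcal L)$ form a tame family of size $l$.
\end{proposition}

\begin{proof}
Let $p$ be a large fixed integer. Choose $l'\in[l/4C_0,\,l/2C_0]$ with $l'\equiv l$ mod $p$. As Hermitian bundles, $\mathcal L=\cO(l')\otimes\mathcal N^p$, where $\Theta(\mathcal N)\asymp(l/p)\omega_0$ with constants depending only on $C_0$. Take $\eta$ as in \eqref{berg}.

For $0\leq i<p$, multiplication by $\eta$ is a map $\Xi$ from a sum of copies of $\xi\otimes\cO(l')\otimes\mathcal N^i$ onto $\xi\otimes\cO(l')\otimes\mathcal N^{i+1}$. It has the smooth right inverse $R=\eta^*/|\eta|^2$. With $\Omega=l'\omega_0/2$ we have $\sup|\Xi|\sup|\db R|_\Omega\leq Cp^{-1/2}$, where $C$ is independent of $p$. So Lemma~\ref{div} applies if $p$ is large. Starting from Proposition~\ref{FS}, we use (a) and (b) $p$ times.
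\end{proof}

\subsection{The coboundaries}
Fix a large power of two $k_0$. From now on $k\geq k_0$ runs over the powers of two. A subscript $t$ refers to $M=X_{\mu(t)}$.

Consider the complex $f_*K(\xi\otimes\ext^{\bullet+1}\F_{k_0})$. Let $\mathcal Z^q$ be its sheaf of cocycles, and let $\B^q\subset\mathcal Z^q$ be the saturation of its sheaf of coboundaries. For small $t\neq0$, their fibers are $\mathsf Z^q_t(\F_{k_0})$ and $\mathsf B^q_t(\F_{k_0})$. The higher direct images of $K(V)$ are torsion free for Nakano semi-positive $V$ \cite[Th.\,6.5]{Tk}. For the terms of our complex they vanish generically, hence identically. Therefore
\begin{equation}\label{ZB}
\mathcal Z^q/\B^q=\widetilde{\mathcal H}^q.
\end{equation}
For powers of two $k_0\leq j\leq k$, let $\iota_j\colon\F_j\to\G_k$ be the composite of the morphisms \eqref{ver} with the morphism of Proposition~\ref{sharp}. Then $\hat\iota_j=(k/j)^{q/2}\iota_j$ is a pointwise isometry on $\ker d\subset\ext^{q+1}\F_j$.

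\begin{theorem}\label{cob}
The spaces $\mathsf B^q_t(\G_k)$ form a tame family of size $k$.
\end{theorem}

\begin{proof}
We may assume $q\geq1$. Let $c'\in\mathsf B^q_t(\G_k)$. Apply Lemma~\ref{coarsen}, for the form $\omega_0$, first to $\F_k\to\G_k$ and then to $\F_{j/2}\to\F_j$ for $j=k,k/2,\dots,2k_0$. The first step multiplies the norm of the coboundary by at most a constant. The step at level $j$ multiplies it by at most $2^{q/2}(1+C/j)$. Since $\prod_j(1+C/j)$ is bounded, we obtain
$$
c'=\hat\iota_{k_0}c+\sum_j\hat\iota_j\,dv_j+dv,\qquad\|c\|,\ \|v_j\|,\ \|v\|\leq C\|c'\|,
$$
with $c\in\mathsf B^q_t(\F_{k_0})$, $v_j\in\mathsf C^{q-1}_t(\F_j)$ and $v\in\mathsf C^{q-1}_t(\G_k)$.

The spaces $\mathsf B^q_t(\F_{k_0})\subset\Gamma_t(\xi\otimes\ker d)$ are tame by (c). The spaces $\mathsf C^{q-1}_t(\F_j)$ and $\mathsf C^{q-1}_t(\G_k)$ are tame by Proposition~\ref{line} and (a). The formula for $c'$ defines a bundle map of pointwise norm $O(\sqrt{\log k})$. This map sends the direct sum of these spaces onto $\mathsf B^q_t(\G_k)$, and has a right inverse of norm $O(\sqrt{\log k})$. We conclude by (b).
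\end{proof}

\section{The asymptotic expansion}\label{s5}

\subsection{The $L^2$-metrics}
We use the \emph{two-constants theorem} in the following form. If a holomorphic function on the unit disc is bounded by $M_1$, and by $M_0\leq M_1$ on $[0,1)$, then it is bounded by $M_0^cM_1^{1-c}$ on $|w|\leq1/2$. Here $c>0$ is an absolute constant.

\begin{proof}[Proof of Theorem~\ref{B}]
By Corollary~\ref{frame}, the $L^2$-metric on $\mathcal Z^q$ lies between a smooth metric and $CL^n$ times a smooth metric. By \eqref{ZB} and Theorem~\ref{quant}, the same holds on $\widetilde{\mathcal H}^q$. This proves the lower bound. By polarization, it remains to expand $\varphi(t)=L^{-n}\|\alpha\|_{L^2}^2$ for a section $\alpha$ of $\widetilde{\mathcal H}^q$.

\emph{(Step 1)} Lift $\alpha$ to a section $c$ of $\mathcal Z^q$, and put $c_k=\hat\iota_{k_0}c$. Then $|c_k|=|c|$ pointwise. Theorem~\ref{quant} and Proposition~\ref{sharp} give
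\begin{equation}\label{appr}
\varphi(t)=(q!)^2k_0^q\,L^{-n}\,{\rm dist}\bigl(c_k,\mathsf B^q_t(\G_k)\bigr)^2+O(k^{-1/2}),
\end{equation}
uniformly in $t$ and $k$.

Take $\cS,b,E_t,\Lambda$ from Theorem~\ref{cob}, and let $L\geq\Lambda$. By (T2), the spectrum of $Q_t=E_t^*E_t$ lies in $\{0\}\cup[\Lambda^{-2},\Lambda^2]$. If $Q_t^\dagger$ denotes the inverse of $Q_t$ on the orthogonal complement of its kernel, extended by zero, then
\begin{equation}\label{dist}
{\rm dist}\bigl(c_k,\mathsf B^q_t(\G_k)\bigr)^2=\|c_k\|^2-\langle Q_t^\dagger E_t^*c_k,E_t^*c_k\rangle.
\end{equation}

The summands of $\ext^{q+1}\G_k$ have curvature $O(k)$. By (T1) and Cauchy's estimates in the frames recalled before \eqref{berg}, the pointwise inner products among $c_k$ and the $b(v)$, $|v|\leq1$, have $C^1$-norm at most $k^C$. Put $y=L^{-1/2}$. By Lemma~\ref{fib}, up to errors $O(k^C|t|^\epsilon)$ we have
$$
y^{2n}\|c_k\|^2=P(y),\qquad y^nE_t^*c_k=\zeta(y),\qquad Q_t=Q(y),
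$$
where $P,\zeta,Q$ are polynomials in $y$ of degree at most $2n$. These polynomials are bounded by $\Lambda^C$ on $(0,\Lambda^{-1/2}]$, so their coefficients are bounded by $\Lambda^C$. If $\mathsf J$ acts as $(-1)^m$ on $\cS_m$, then
$$
P(-y)=P(y),\qquad\zeta(-y)=(-1)^n\mathsf J\zeta(y),\qquad Q(-y)=\mathsf JQ(y)\mathsf J.
$$

The spectrum of the self-adjoint operator $Q(0)=\lim_{t\to0}Q_t$ also lies in $\{0\}\cup[\Lambda^{-2},\Lambda^2]$. For any operator $Q$ with $\|Q-Q(0)\|\leq\Lambda^{-2}/4$, put
$$
\mathsf R(Q)=\frac1{2\pi i}\oint z^{-1}(z-Q)^{-1}dz,
$$
where the contour bounds the $\Lambda^{-2}/2$-neighborhood of $[\Lambda^{-2},\Lambda^2]$. The map $\mathsf R$ is holomorphic. Its norm and its Lipschitz constant are at most $\Lambda^C$, and $\mathsf R(Q_t)=Q_t^\dagger$ for $L\geq\Lambda^C$. Consequently
$$
P(y)-\langle\mathsf R(Q(y))\zeta(y),\zeta(\bar y)\rangle
$$
is an even holomorphic function on $|y|\leq\Lambda^{-C}$, bounded by $\Lambda^C$.

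Write $k=2^j$ and $j_0=\log_2k_0$, and enlarge $A$. By \eqref{appr} and \eqref{dist}, there are holomorphic functions $G_j$ on $|w|\leq j^{-A}$, for $j\geq j_0$, such that
\begin{equation}\label{Gj}
|G_j|\leq j^A,\qquad|\varphi(t)-G_j(1/L)|\leq C2^{-j/2}\quad(L\geq j^A).
\end{equation}

\emph{(Step 2)} Put $g_{j_0}=G_{j_0}$, and $g_j=G_j-G_{j-1}$ for $j>j_0$. By \eqref{Gj}, $|g_j|\leq C2^{-j/2}$ on $[0,j^{-A}]$. The two-constants theorem gives $|g_j|\leq Ce^{-cj}$ on $|w|\leq j^{-A}/2$. So the Taylor coefficients of $g_j$ satisfy $|g_{j,\nu}|\leq Ce^{-cj}(2j^A)^\nu$. Define $c_\nu=\sum_jg_{j,\nu}$.

Given $p$ and a large $L$, let $J$ be the largest integer with $4J^A\leq L$. Each of the following quantities is at most $Ce^{-cj}(4j^A/L)^p$:
\begin{itemize}
\item for $j\leq J$, the remainder of order $p$ in the Taylor series of $g_j$ at $w=1/L$;
\item for $j>J$, the sum $\sum_{\nu<p}|g_{j,\nu}|L^{-\nu}$;
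\item for $j=J+1$, the difference $|\varphi(t)-G_J(1/L)|$.
\end{itemize}
In the last two cases we used $4j^A/L>1$. Adding these bounds, we obtain
$$
\Bigl|\varphi(t)-\sum_{\nu<p}c_\nu L^{-\nu}\Bigr|\leq C4^pL^{-p}\sum_je^{-cj}j^{Ap}\leq C^{p+1}(p!)^AL^{-p}.
$$
This is the required expansion.
\end{proof}

\begin{remark}\label{unif}
The constants are uniform when the metric on $\xi$ and its inverse vary in a bounded set for the $C^2$-norm. Indeed, the same $(\cS,b)$ can be used for all these metrics. Elsewhere only a lower bound for the curvature and $C^1$-bounds were needed.
\end{remark}

\subsection{The analytic torsion}
Let $W$ be an irreducible representation of $G$, with character $\chi_W$. Consider the $W$-isotypic part of $R^q\pi_*K_{X/S}(\xi)$. Let $\mathfrak t^q_W$ be the length of its torsion at $0$, and let $\mathcal H^q_W$ be its torsion free quotient. The identification of the fibers $Y_t$ and $X_{\mu(t)}$ is algebraic. Hence $\mu^*\mathcal H^q_W$ agrees over $t\neq0$ with a subbundle $\widetilde{\mathcal H}^q_W\subset\widetilde{\mathcal H}^q$, and the comparison is meromorphic at $0$.

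Define $\delta^q_W\in\mathbf Q$ by requiring that a generator of $\mu^*\det\mathcal H^q_W$ be $t^{-\delta^q_W\deg\mu}$ times a generator of $\det\widetilde{\mathcal H}^q_W$. Let $\widetilde H^q_W$ be the Gram matrix of a frame of $\widetilde{\mathcal H}^q_W$.

Functions with a Gevrey expansion form an algebra, which contains all functions that are $O(|t|^\epsilon)$. This algebra is stable under composition with holomorphic functions, and under multiplication by $L$ when the constant term vanishes. By Theorem~\ref{B}, $\det\widetilde H^q_W$ is a power of $L$ times a member of the algebra, and it is bounded below. So there is an integer $\varrho^q_W\geq0$ such that
\begin{equation}\label{logdet}
\log\det\widetilde H^q_W-\varrho^q_W\log L\quad\text{has a Gevrey expansion.}
\end{equation}
A change of the metrics on $\X$ and $\xi$ changes the $L^2$-norms by bounded factors. So $\varrho^q_W$ does not depend on these metrics.

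Let $\sigma$ be a nowhere vanishing admissible section of the equivariant determinant of the cohomology of $K_{X/S}(\xi)$. By \cite[Th.\,3.4]{Y}, which requires no positivity, its equivariant Quillen norm satisfies
\begin{equation}\label{Quil}
\log\|\sigma\|_Q^2(g)=\alpha_g\log|s|^2+{\rm const}+O(|s|^\epsilon).
\end{equation}
Here $\alpha_g=\alpha_{\pi,K_{X/S}(\xi)}(g)$ is an explicit integral of characteristic classes, and $\alpha_1\in\mathbf Q$. We set
\begin{equation}\label{kappa}
\kappa_g=\alpha_g+\sum_{q,W}\frac{(-1)^q\chi_W(g)}{\dim W}(\delta^q_W+\mathfrak t^q_W),\qquad
\varrho_g=\sum_{q,W}\frac{(-1)^q\chi_W(g)}{\dim W}\varrho^q_W.
\end{equation}
For Nakano semi-positive $\xi$ we have $\mathfrak t^q_W=0$, and these are the constants of \cite[Sect.\,5.1]{Y}.

\begin{proof}[Proof of Theorem~\ref{A}]
Take $\sigma_W=\bigotimes_q(\sigma^q_W)^{(-1)^q}$, where $\sigma^q_W$ generates the determinant of the $W$-isotypic part of $R^q\pi_*K_{X/S}(\xi)$. By the definition of the Quillen metric,
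$$
\log\tau_G(X_s,K_{X_s}(\xi_s))(g)=\log\|\sigma\|^2_Q(g)-\sum_{q,W}\frac{(-1)^q\chi_W(g)}{\dim W}\log\|\sigma^q_W\|^2_{L^2}.
$$
The section $\sigma^q_W$ is $s^{-\mathfrak t^q_W}$ times a generator of $\det\mathcal H^q_W$. For a suitable frame of $\widetilde{\mathcal H}^q_W$, we therefore have
$$
\|\sigma^q_W\|^2_{L^2}=|s|^{-2(\delta^q_W+\mathfrak t^q_W)}\det\widetilde H^q_W.
$$
Since $\ell=L\deg\mu$, the theorem follows from \eqref{logdet} and \eqref{Quil}.
\end{proof}

\section{An expansion which is not rational}\label{s6}

Let $C_t\subset\PP^1\times\PP^1$ be the curve $xy=t$. Let $\mathbb E$ be an elliptic curve with a flat coordinate $w$ such that $|d\bar w|=1$. We consider the family $X_t=C_t\times\mathbb E$. The total space carries the restriction of the product of the Fubini--Study metrics in $x,y,t$ and the flat metric. Fix a non-zero smooth function $\psi(x)\geq0$ on $\PP^1$ which vanishes near $x=0$.

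\begin{lemma}\label{res}
For $\lambda>0$ there are $r_\lambda,R_\lambda\in\mathbf R$ and $b_\lambda>0$ such that
$$
r_\lambda(t):=\langle(\square_{C_t}+\lambda)^{-1}\psi,\psi\rangle=r_\lambda-\frac{b_\lambda}{L+R_\lambda}+O(|t|^{1/2}).
$$
The function $\lambda\mapsto R_\lambda$ is strictly decreasing.
\end{lemma}

\begin{proof}
On the round sphere put $v=(\square+\lambda)^{-1}\psi$, so that $v(0)>0$. Let
$$
\mathsf g(x)=\log|x|^{-2}+R_\lambda/2+O(|x|)
$$
be the solution of $(\square+\lambda)\mathsf g=c_0\delta_0$, where $c_0>0$ is a constant. The resolvent identity gives $dR_\lambda/d\lambda=-2\|\mathsf g\|^2/c_0<0$.

Put $\beta=v(0)/(L+R_\lambda)$. Where $|x|\asymp|y|\asymp|t|^{1/2}$ on $C_t$, the functions $v(x)-\beta\mathsf g(x)$ and $\beta\mathsf g(y)$ differ by $O(|t|^{1/2})$, and so do their first derivatives in $\log x$. Glue them by a cut-off in $\log|x|$ to a bounded function $\tilde v$. On $|x|\geq|y|$, the area form of $C_t$ differs from that of the $x$-sphere by a form of mass $O(|t|)$, and likewise on the other half. So $(\square_{C_t}+\lambda)\tilde v-\psi$ has $L^1$-norm $O(|t|^{1/2})$.

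By the maximum principle, $(\square_{C_t}+\lambda)^{-1}\psi$ is bounded uniformly in $t$. Pairing with this function gives
$$
r_\lambda(t)=\langle\tilde v,\psi\rangle+O(|t|^{1/2})=\langle v,\psi\rangle-\beta c_0v(0)+O(|t|^{1/2}).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Choose real orthonormal eigenfunctions $e_j$ on $\mathbb E$ with distinct eigenvalues $\lambda_j>0$. Put $\varphi=\psi(x)\sum_ja_je_j(w)$. We take $a_j>0$ decreasing so fast that $\varphi$ is smooth, and that the expansions in $1/L$ of the $r_{\lambda_j}(t)$ can be summed below to every order. Give $\xi=\cO$ the metric $(1+\varepsilon\varphi)^{-1}$, for small real $\varepsilon$.

The space $H^0(X_t,K_{X_t})$ vanishes. By Serre duality, $H^2$ and $H^1$ are dual to the lines spanned by $1$ and by $[d\bar w]$, normed with the weight $1+\varepsilon\varphi$. The norm of $1$ is constant. Let $N_\varepsilon(t)$ be the squared norm of $[d\bar w]$. By \eqref{Quil},
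$$
\tau(X_t,K_{X_t}(\xi))={\rm const}\cdot|t|^{2\kappa_1}N_\varepsilon(t)^{-1}(1+O(|t|^\epsilon)).
$$
So it suffices to show that the expansion of $N_\varepsilon$ is not rational for some $\varepsilon$.

Let $\Pi$ be the projection onto the $\db$-exact $(0,1)$-forms, for the trivial metric. Minimizing in the class of $d\bar w$ gives
$$
N_\varepsilon(t)=\|d\bar w\|^2-\varepsilon^2\bigl\langle(1+\varepsilon\Pi\varphi\Pi)^{-1}\Pi(\varphi\,d\bar w),\Pi(\varphi\,d\bar w)\bigr\rangle.
$$
This is holomorphic in $\varepsilon$ and bounded on a fixed disc, uniformly in $t$. By separation of variables, the coefficient of $\varepsilon^2$ is $-\sum_ja_j^2\lambda_jr_{\lambda_j}(t)$. By Lemma~\ref{res}, the coefficient of $L^{-\nu}$ in this sum, for $\nu\geq1$, is
$$
m_\nu=\sum_ja_j^2\lambda_jb_{\lambda_j}(-R_{\lambda_j})^{\nu-1}.
$$
These are the moments of a positive measure with infinite support. So all the Hankel determinants $\det(m_{i+j-1})_{1\leq i,j\leq p}$ are positive.

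For small real $\varepsilon$ we have $N_\varepsilon\asymp1$. By Theorem~\ref{B} and Remark~\ref{unif}, $N_\varepsilon$ has an expansion $\sum c_\nu(\varepsilon)L^{-\nu}$, uniformly in $\varepsilon$. Fix $\nu\geq1$ and $p>\nu$. Choose constants $w_1,\dots,w_p$ with $\sum_iw_ii^{-\nu'}=\delta_{\nu\nu'}$ for $0\leq\nu'<p$, and put
$$
f_j(\varepsilon)=2^{j\nu}\sum_iw_iN_\varepsilon(t_{ij}),\qquad\log|t_{ij}|^{-2}=i2^j.
$$
Then $f_j=c_\nu+O(2^{j(\nu-p)})$ for real $\varepsilon$, and $f_j=O(2^{j\nu})$ for complex $\varepsilon$. If $p$ is large, the two-constants theorem shows that $f_j$ converges uniformly on a disc independent of $\nu$. Thus $c_\nu$ is holomorphic on this disc, and $c_\nu(\varepsilon)=m_\nu\varepsilon^2+O(\varepsilon^3)$.

It follows that no Hankel determinant $\det(c_{i+j-1}(\varepsilon))$ vanishes identically. For $\varepsilon$ outside a countable set, none of them vanishes. By Kronecker's criterion, the series $\sum c_\nu(\varepsilon)L^{-\nu}$ is then not rational.
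\end{proof}

\section{Bases of arbitrary dimension}\label{s7}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $n$ be the relative dimension, and fix a Koszul datum $\F$ on $\X$. Choose rational sections which form a basis of $\mathsf B^q(\F)$ on the general fiber, and complete them to a basis of $\mathsf Z^q(\F)$. The added sections give a basis of $H^q$. Taken over all $q$, these bases define a rational section $\sigma$ of the determinant of the cohomology.

By Theorem~\ref{quant}, the $L^2$ Gram determinant of the basis of $H^q$ is comparable to the ratio of the Gram determinants of the bases of $\mathsf Z^q$ and $\mathsf B^q$. Products of logarithmic polynomials are again logarithmic polynomials. So Proposition~\ref{multi} gives, on a suitable alteration,
\begin{equation}\label{L2multi}
\|\sigma\|^2_{L^2}\asymp|u^\nu|^2P_2(u)/P_1(u).
\end{equation}
We enlarge $\Delta$ so that, outside it, the fibers are smooth and the chosen sections remain bases. Since $\tau=\|\sigma\|_Q^2/\|\sigma\|_{L^2}^2$, it remains to prove that
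\begin{equation}\label{Qmulti}
\log\|\sigma\|_Q^2=\sum_i\alpha_i\log|u_i|^2+O(1),\qquad\alpha_i\in\mathbf Q,
\end{equation}
after a further alteration.

Resolve the Gauss map $\X\dashrightarrow{\rm Gr}(n,T\X)$ of $\pi$, and apply semi-stable reduction. We obtain a flat morphism $f'\colon Z\to B'$ of projective manifolds. The pull-back $\mathcal U$ of the tautological bundle has a smooth metric on $Z$. By the curvature theorem of \cite{BGS}, the curvature of the Quillen metric outside $\Delta$ is $f'_*\Upsilon$. Here $\Upsilon$ is the component of bidegree $(n+1,n+1)$ of the smooth closed form ${\rm Td}(\mathcal U)\,{\rm ch}(\det\mathcal U^*\otimes\xi)$.

Let $\omega_Z$ be a Fubini--Study form on $Z$. The current $f'_*\omega_Z^{n+1}$ has continuous local potentials, because the metric on the Deligne pairing of a flat projective morphism is continuous \cite{Mo}. For large $C$, the closed currents $f'_*(C\omega_Z^{n+1}\pm\Upsilon)$ are positive. Their local potentials are bounded above and have continuous sum, so they are bounded. Hence $\log\|\sigma\|^2_Q$ is locally a bounded function plus a function which is pluriharmonic outside $\Delta$. This property is preserved by further alterations, so we may assume that \eqref{L2multi} holds on the same $B'$.

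In algebraic local coordinates we thus have
$$
\log\|\sigma\|_Q^2=\sum_i\alpha_i\log|u_i|^2+{\rm Re}\,h+O(1),
$$
with $\alpha_i\in\mathbf R$ and $h$ holomorphic outside $\Delta$. Restrict to a coordinate disc in the variable $u_i$ which meets $\Delta$ only at its center. This disc lies on an algebraic curve. Resolve the total space of the family over the normalization of that curve, without changing the smooth fibers.

For a K\"ahler metric on the resolution, \eqref{Quil} shows that $\log\|\sigma\|^2_Q$ is a rational multiple of $\log|u_i|^2$ up to $O(1)$. By the anomaly formula \cite{BGS}, passing to the metric induced from $\X$ adds the fiber integral of a Bott--Chern form. This form is associated with the differential of the map to $\X$, which is injective on the tangent bundles of the smooth fibers. By \cite[Th.\,6.6]{Y}, applied as in \cite[Prop.\,7.2]{Y}, its fiber integral is also a rational multiple of $\log|u_i|^2$ up to $O(1)$.

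Hence $\alpha_i\in\mathbf Q$, and $h$ has a removable singularity on each such disc. So the Laurent series of $h$ contains no negative powers, and $h$ extends holomorphically across $\Delta$. This proves \eqref{Qmulti}, and with it the theorem.
\end{proof}

\end{document}
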